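\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,bm}
\usepackage[margin=1.15in]{geometry}

\def\kk{{\bm k}}
\def\CE{{\bf C}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fq{\mathfrak{q}}
\def\Uenv{\mathcal{U}}
\def\bbQ{\mathbb{Q}}
\def\bbC{\mathbb{C}}
\def\ad{\operatorname{ad}}
\def\nxpoint{\refstepcounter{subsection}%
  \medbreak\noindent{\bf\thesubsection. }}
\def\refpt#1{{\rm\textbf{\ref{#1}}}}

\title{A short proof of the universal formula for realizing\\
a Lie algebra in the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Durov, Meljanac, Samsarov and \v{S}koda showed that a power series with
Bernoulli coefficients embeds the enveloping algebra of a Lie algebra of finite
rank over a ring $\kk\supset\bbQ$ into formal power series over the Weyl
algebra. We deduce their theorem from one identity, $e^{\ad u}Y_i=Y_i+X_i$,
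which relates the generators $X_i$ to their proposed images $Y_i$ inside a
semidirect product of Lie algebras. The Bernoulli series is never
differentiated, and only its definition is used. The proof needs no group, no
functional or differential equation, and no form of the
Poincar\'e--Birkhoff--Witt theorem. It covers every value of the ordering
parameter, and Lie algebras which are only projective as modules.
\end{abstract}

\section{Introduction and the main theorem}

How does one write the generators of a Lie algebra as deformations of the
commuting coordinates in a Weyl algebra? An answer depending only on the
structure constants is given in~\cite{DMSS}. The formula is short, but checking
the commutation relations has required either a calculation or some Lie theory.
The purpose of this note is to check them with almost none of either.

Let $\kk$ be a commutative unital ring containing $\bbQ$, and put
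$K:=\kk[[t]]$. Let $\fg$ be a Lie $\kk$-algebra which is free as a module, with
basis $X^0_1,\ldots,X^0_n$ and structure constants $(C^0)^\alpha_{ij}$. The Lie
$K$-algebra $\fg_t:=t\fg[[t]]$ is free over $K$ on the elements $X_i:=tX^0_i$,
and
$$
[X_i,X_j]=C^\alpha_{ij}X_\alpha,\qquad C^\alpha_{ij}:=t\,(C^0)^\alpha_{ij}.
$$
Its enveloping $K$-algebra is denoted by $\Uenv(\fg_t)$. The Weyl algebra $A_n$
over $\kk$ has commuting generators $x_1,\ldots,x_n$ and commuting generators
$\partial^1,\ldots,\partial^n$, subject to $[\partial^j,x_i]=\delta^j_i$. Write
$R:=\kk[\partial^1,\ldots,\partial^n][[t]]\subset A_n[[t]]$, and introduce two
$n\times n$ matrices $\CE$ and $\varphi$ over $R$ by
\begin{equation}\label{eq:phi}
\CE^\alpha_j:=C^\alpha_{j\beta}\partial^\beta,\qquad
\varphi:=b(-\CE),\qquad\mbox{where}\quad
b(z):=\frac{z}{e^z-1}=\sum_{N\geq0}\frac{B_N}{N!}z^N .
\end{equation}

\medskip\noindent{\bf Main theorem} (\cite{DMSS}){\bf.} {\it
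For every $\lambda\in\kk$, the assignment
$$
X_i\longmapsto
\lambda\,x_\alpha\varphi^\alpha_i+(1-\lambda)\,\varphi^\alpha_i x_\alpha
$$
extends to an injective homomorphism of $K$-algebras
$\Phi_\lambda:\Uenv(\fg_t)\to A_n[[t]]$. Its image is a deformation of
$\kk[x_1,\ldots,x_n]$: it is free over $K$, and its quotient by $t$ is this
polynomial algebra. If $\kk=\bbC$ or $\bbQ[\sqrt{-1}]$ and the
$(C^0)^\alpha_{ij}$ are purely imaginary, then the elements $\Phi_{1/2}(X_i)$
are hermitean.}
\medskip

The preprint version of~\cite{DMSS} states the theorem with two more
hypotheses: total antisymmetry of the structure constants and, for general
$\lambda$, a reality condition. We use neither of them to construct the
embedding.

Section~\ref{s:red} reduces the theorem to the commutation relations for
$\lambda=1$. These relations are the heart of the matter, and they are proved
in Section~\ref{s:proof}. In Section~\ref{s:inv} we pass to projective modules
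and remove the parameter~$t$. No result of the works discussed next is used.

For real Lie algebras, $\varphi$ describes invariant vector fields in
exponential coordinates, and in that form it goes back to {\sc F.~Schur}. The
earlier proofs known to us are of three kinds.

(a) One may differentiate $\varphi$ and verify the relations directly. This is
the first proof in~\cite{DMSS}. {\sc E.~Petracci}~\cite{Petracci}, and later
{\sc S.~Meljanac}, {\sc S.~Kre\v{s}i\'c-Juri\'c} and
{\sc D.~Pikuti\'c}~\cite{MKP}, shorten the calculation by deriving and solving
a functional equation in two variables for~$b$. See also~\cite{MKM}.

(b) One may transport an action which is already known to exist, namely that of
a Lie group, a formal group or the enveloping algebra on itself. The second and
third proofs in~\cite{DMSS} and the derivation in \cite[1.2]{MSS} are of this
kind. So is the recent generating-series argument of \cite[2.1]{BLM} for a
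related realization formula. These arguments rely on the existence of the group
or on the Poincar\'e--Birkhoff--Witt (PBW) theorem.

(c) One may prove the Maurer--Cartan equation for the $1$-form with matrix
$\varphi^{-1}$, classically by a differential equation along rays, and then
pass to the dual frame; see \cite[Ch.~1]{DK} and~\cite{Yud}.

Our proof borrows from (b) and (c). Its key identity~\eqref{eq:key} is a
Lie-algebraic form of the classical fact that an invariant vector field acts on
the generic exponential $e^u$ by multiplication with a generator. Applying
$e^{\ad u}$ to a derivation adjoined to a Lie algebra is the familiar device
behind the gauge action in deformation theory, cf.~\cite[Ch.~1]{DSV}.
Semidirect products like ours occur in~\cite{CH}. In the adjoint
representation, \eqref{eq:key} becomes, up to conventions, the commutation rule
for $e^{\pm\CE}$ recorded in~\cite{MKM,MKP}. The point which we have not found
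in the literature is that this identity can be established first, in the
semidirect product, and that the commutation relations then follow from it at
once.

\medskip
{\it Notation.} Repeated indices are summed from $1$ to $n$. We write
$\delta_\alpha$ for the derivation $d/d(\partial^\alpha)$ of $R$, so that
$[f,x_\alpha]=\delta_\alpha f$ for $f\in R$. For a multiindex $I$ we put
$x^I=x_1^{I_1}\cdots x_n^{I_n}$, and likewise $\partial^I$ and $X^I$. Recall
that the monomials $x^I\partial^J$ form a $\kk$-basis of $A_n$.

\section{Reduction to the commutation relations for $\lambda=1$}
\label{s:red}

\nxpoint For $p=(p^\alpha)\in R^n$ put $\ell(p):=x_\alpha p^\alpha$ and
$r(p):=p^\alpha x_\alpha$. The map $\ell$ is injective, and the Leibniz rule
gives
\begin{equation}\label{eq:lr}
[\ell(p),\ell(q)]=\ell(\{p,q\}),\qquad [r(p),r(q)]=r(\{p,q\}),
\end{equation}
where $\{p,q\}^\gamma:=q^\alpha\delta_\alpha p^\gamma
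-p^\alpha\delta_\alpha q^\gamma$. Let $\varphi_i\in R^n$ be the $i$-th column
of $\varphi$, and put $Y_i:=\ell(\varphi_i)$. In Section~\ref{s:proof} we shall
prove that
\begin{equation}\label{eq:rel}
[Y_i,Y_j]=C^\alpha_{ij}Y_\alpha .
\end{equation}
Here we derive the main theorem from~\eqref{eq:rel}.

\nxpoint (Arbitrary $\lambda$)
Put $\ell_\lambda:=\lambda\ell+(1-\lambda)r$. By bilinearity,
$$
[\ell_\lambda(p),\ell_\lambda(q)]
=\lambda[\ell(p),\ell(q)]+(1-\lambda)[r(p),r(q)]
-\lambda(1-\lambda)\,[\ell(p)-r(p),\,\ell(q)-r(q)].
$$
The last commutator vanishes, because $\ell(p)-r(p)=-\delta_\alpha p^\alpha$
lies in the commutative ring $R$. Hence
$[\ell_\lambda(p),\ell_\lambda(q)]=\ell_\lambda(\{p,q\})$ by~\eqref{eq:lr}.
Now \eqref{eq:rel} says that
$\{\varphi_i,\varphi_j\}=C^\alpha_{ij}\varphi_\alpha$. So the elements
$\ell_\lambda(\varphi_i)$ satisfy the relations of $\fg_t$, and the
homomorphism $\Phi_\lambda$ exists.

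\nxpoint\label{p:inj} (Injectivity)
The ordered monomials $X^I$ span $\Uenv(\fg_t)$ over $K$, since reordering a
word changes it only by shorter words. As $\CE$ is divisible by $t$, we have
$\Phi_\lambda(X^I)\equiv x^I \pmod t$. Consider a finite sum $\sum_I c_IX^I$
with $c_I=\sum_m c_{I,m}t^m\in K$ not all zero, and let $m$ be minimal such
that some $c_{I,m}\neq0$. The coefficient of $t^m$ in the image of this sum is
$\sum_I c_{I,m}x^I\neq0$. Thus $\Phi_\lambda$ is injective, its image is free
on the $\Phi_\lambda(X^I)$, and setting $t=0$ identifies the quotient of the
image by $t$ with $\kk[x_1,\ldots,x_n]$.

\nxpoint (Hermiticity)
Let $\kk=\bbC$ or $\bbQ[\sqrt{-1}]$. The conjugation $\dagger$ is the
antilinear anti-involution which fixes $t$ and the $x_i$ and negates the
$\partial^i$. For imaginary structure constants it fixes the entries of $\CE$,
hence those of $\varphi$. It therefore interchanges $\ell(\varphi_i)$ and
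$r(\varphi_i)$, and fixes their average $\Phi_{1/2}(X_i)$.

\section{A semidirect product and end of the proof}
\label{s:proof}

\nxpoint (The Lie algebra $L$)
By~\eqref{eq:lr}, $V:=\ell(R^n)$ is a Lie $K$-subalgebra of $A_n[[t]]$. It acts
on $R$ by the $K$-linear derivations $f\mapsto[v,f]$. Hence it acts by
derivations on the Lie algebra $\fh:=R\otimes_K\fg_t=\bigoplus_\alpha
RX_\alpha$, and we may form the semidirect product
$$
L:=V\ltimes\fh,\qquad [v,fX_\alpha]=[v,f]X_\alpha\quad(v\in V,\ f\in R).
$$
This is a Lie algebra over $K$, in which {\it the $X_i$ commute with $V$.}

\nxpoint\label{p:T} (The derivation $T$)
Let $u:=\partial^\beta X_\beta\in\fh$ and $T:=\ad u:L\to L$. From
$[\partial^\beta,x_\alpha p^\alpha]=p^\beta$ and
$[X_\beta,X_j]=-C^\alpha_{j\beta}X_\alpha$ we read off
\begin{equation}\label{eq:T}
T(x_\alpha p^\alpha)=p^\alpha X_\alpha,\qquad
T(fX_j)=-f\,\CE^\alpha_jX_\alpha\qquad(p\in R^n,\ f\in R).
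\end{equation}
Thus {\it $T$ is injective on $V$}, and on $\fh$ it is the $R$-linear map with
matrix $-\CE$.

It follows from~\eqref{eq:T} that $T^{N+1}L\subset t^NL$. The $K$-module
$L\cong R^{2n}$ is $t$-adically complete and separated, so substituting $T$ for
$z$ defines a ring homomorphism $\bbQ[[z]]\to\operatorname{End}_K(L)$. As
usual, $e^T$ preserves the bracket: divide the Leibniz formula
$T^N[a,a']=\sum_m\binom Nm[T^ma,T^{N-m}a']$ by $N!$ and sum over $N$.

\nxpoint {\bf Lemma.} {\it In $L$ we have}
\begin{equation}\label{eq:key}
\boxed{\,e^TY_i=Y_i+X_i\,}
\end{equation}

{\it Proof.} By \eqref{eq:T} and~\eqref{eq:phi},
$TY_i=\varphi^\alpha_iX_\alpha=b(T)X_i$. Apply $E(T)$ to both sides, where
$E(z):=(e^z-1)/z=1/b(z)$. The result is $(e^T-1)Y_i=X_i$. Q.E.D.

\nxpoint (Proof of~\eqref{eq:rel})
Put $F:=[Y_i,Y_j]-C^\alpha_{ij}Y_\alpha\in V$. Since $e^T$ is $K$-linear and
preserves the bracket, and since the $X$'s commute with the $Y$'s, the lemma
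gives
$$
e^TF=[Y_i+X_i,\,Y_j+X_j]-C^\alpha_{ij}(Y_\alpha+X_\alpha)
=F+\bigl([X_i,X_j]-C^\alpha_{ij}X_\alpha\bigr)=F .
$$
Therefore $TF=b(T)(e^T-1)F=0$. As $T$ is injective on $V$, we get $F=0$. This
proves~\eqref{eq:rel}, and with it the main theorem. Q.E.D.

\section{Invariant form and removal of the parameter}
\label{s:inv}

The two variants below are also treated in~\cite{DMSS}, for $\lambda=1$ and in
other conventions. Both follow formally from the main theorem.

\nxpoint (Projective modules)
Suppose only that $\fg$ is finitely generated and projective over $\kk$. Its
Weyl algebra $A(\fg)$ is generated by commuting elements $x_a$, linear in
$a\in\fg$, and by the commuting elements $\xi\in\fg^*$, with
$[\xi,x_a]=\xi(a)$. Let $c\in\fg^*\otimes\fg$ be the canonical element, viewed
in the Lie algebra $S(\fg^*)\otimes\fg$. For $a\in\fg$ and $f\in S(\fg^*)$ put
$$
\varphi(a):=b(t\ad c)\,a\in(S(\fg^*)\otimes\fg)[[t]],\qquad
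\ell_\lambda(f\otimes a):=\lambda\,x_af+(1-\lambda)\,fx_a,
$$
and extend $\ell_\lambda$ to power series coefficientwise. If $\fg$ is free,
then $t\ad c$ has matrix $-\CE$, so $\ell_\lambda(\varphi(X^0_i))
=\Phi_\lambda(X_i)$.

\medskip\noindent{\bf Corollary.} {\it For every $\lambda\in\kk$, the
assignment $ta\mapsto\ell_\lambda(\varphi(a))$, $a\in\fg$, extends to an
embedding of $K$-algebras $\Uenv(\fg_t)\hookrightarrow A(\fg)[[t]]$.}
\medskip

{\it Proof.} Choose a module $\fq$ such that $\fg':=\fg\oplus\fq$ is free of
finite rank, and make $\fg'$ a Lie algebra by declaring $\fq$ central. The
projection $\fg'\to\fg$ shows that $\Uenv(\fg_t)\to\Uenv(\fg'_t)$ is injective.
The map $A(\fg)\to A(\fg')=A(\fg)\otimes A(\fq)$ is injective too. Indeed,
$A(\fq)$ acts on $S(\fq)$, and the constant term of $w\cdot1$ is a linear form
in $w\in A(\fq)$ taking the value $1$ at $w=1$; this form provides a left
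inverse. The canonical elements of $\fg'$ and $\fg$ differ by a central
element, so for $a\in\fg$ the series $\ell_\lambda(\varphi(a))$ is the same for
both Lie algebras. It remains to restrict the embedding $\Phi_\lambda$ of
$\fg'$ to $\Uenv(\fg_t)$, which is generated over $K$ by the elements $ta$.
Q.E.D.

\nxpoint (Setting $t=1$)
Let $\fg$ be free again, and let $\hat A_n$ be the algebra of operators on
$\kk[x]=\kk[x_1,\ldots,x_n]$ which are finite sums $\sum_Ix^If_I$ with
$f_I\in\kk[[\partial^1,\ldots,\partial^n]]$. The coefficient of $t^N$ in
$\Phi_\lambda(X_i)$ sends homogeneous polynomials of degree $d$ to degree
$d+1-N$. So $\Phi_\lambda(X_i)$ preserves $\kk[x][t]$, and we may set $t=1$ to
obtain a homomorphism $\Uenv(\fg)\to\hat A_n$. The image of the ordered
monomial $(X^0)^I$ sends $1$ to $x^I$ plus terms of lower degree. Hence this
homomorphism is injective as well, and the ordered monomials are linearly
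independent. As in~\cite{Petracci}, the PBW theorem for $\fg$ thus comes out as
a consequence.

\section{Conclusion}

The proof also explains the formula. By~\eqref{eq:T}, the operator
$e^T-1=E(T)T$ maps $V$ bijectively onto $\fh$. So the equation $e^TY=Y+X_i$ has
exactly one solution $Y\in V$, and the Bernoulli numbers are what one gets by
inverting $E$. The Jacobi identity of $\fg$ enters only through the fact that
$T$ is a derivation of~$L$.

The choice of $L$ is what keeps the argument free of prerequisites. In the
adjoint representation, the last step would give the relations only modulo the
centre of $\fg$. In $A_n\otimes\Uenv(\fg)$, it would require the injectivity of
$\fg\to\Uenv(\fg)$, which is normally taken from the PBW theorem. In $L$ the
elements $X_\alpha$ are independent by construction.

\end{document}
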